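\documentclass[12pt]{article}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=30mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\one}{\mathbf{1}}
\newcommand{\sd}{D^s}
\newcommand{\GG}{\mathcal{G}}
\DeclareMathOperator{\Comp}{Comp}
\DeclareMathOperator{\gSet}{gSet}
\DeclareMathOperator{\Set}{Set}
\DeclareMathOperator{\Par}{Par}
\DeclareMathOperator{\Ord}{Ord}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator*{\colim}{colim}

\title{\bf PRESHEAF CATEGORIES OF COMPUTADS FOR GLOBULAR OPERADS}
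\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}\small
{\bf R\'esum\'e.} Nous d\'eterminons les op\'erades globulaires dont les polygraphes forment une cat\'egorie de pr\'efaisceaux. Ce sont celles pour lesquelles les groupes sym\'etriques agissent librement sur certaines op\'erades color\'ees. Pour toutes les autres, la cat\'egorie des polygraphes n'est pas cart\'esienne ferm\'ee. Il en r\'esulte qu'aucune loi d'\'echange ne peut \^etre impos\'ee aux $n$-sesquicat\'egories sans perdre cette propri\'et\'e. Nous r\'efutons aussi une conjecture de semi-strictification de Batanin.

{\bf Abstract.} We determine the globular operads whose computads form a presheaf category. They are those for which the symmetric groups act freely on certain coloured operads, which we call coloured slices. For every other globular operad the category of computads is not even cartesian closed. It follows that no interchange law can be imposed on $n$-sesquicategories without losing the presheaf property. We also disprove a semistrictification conjecture of Batanin, by constructing a contractible operad with strongly regular slices whose algebras cannot model all tricategories.
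\end{quote}

\section{Introduction}

A computad is a presentation of a higher category. When computads form a presheaf category, each of them is glued from basic cell shapes, and one can hope to compute with pictures. This fails for strict $n$-categories \cite{MZ}. It holds for $n$-sesquicategories, which are strict $n$-categories without interchange laws, as shown by Ara\'ujo \cite{Ara} and independently by Forest and Mimram \cite{FM}. Both proofs rest on normal forms. Both theories are given by globular operads, and in this paper we settle the question for all globular operads, in every dimension.

\subsection{Results}

Let $A$ be an $n$-globular operad, with $n\le\omega$. Write $\Comp^A_k$ for its category of $k$-computads and $\one$ for the terminal computad. Following \cite{Ara}, a morphism $d$ in the free algebra on $\one$ is called an \textbf{unlabelled diagram}, and $\Comp(d)$ is the category of computads equipped with a morphism of shape $d$.

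Batanin's \textbf{slice} $P_j(A)$ is the symmetric operad governing the $j$-morphisms of an $A$-algebra which is terminal below dimension $j$. We replace the terminal algebra by the free algebra on the terminal computad. This gives a coloured symmetric operad $S_j(A)$, the \textbf{coloured slice}, whose colours are the $j$-cell shapes. An operad is \textbf{$\Sigma$-free} if none of its operations is fixed by a nontrivial permutation of its inputs.

\begin{theorem}\label{main}
Let $A$ be an $n$-globular operad and let $k\le n$. The following are equivalent:
\begin{enumerate}
\item $\Comp^A_{k+1}$ is a presheaf category;
\item $\Comp^A_{k+1}$ is cartesian closed;
\item $\Comp(d)$ has an initial object for each unlabelled diagram $d$ of dimension at most $k$;
\item $S_j(A)$ is $\Sigma$-free for each $j\le k$.
\end{enumerate}
\end{theorem}

The case $k=n=\omega$ is included, with $\omega+1$ read as $\omega$ and $j$ finite.

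The proof is by induction on dimension. Each term representing $d$ has a universal lift, and each application of an algebra axiom gives an isomorphism between such lifts. Loops of axioms then generate a group $G_d$ of automorphisms of a computad $\hat d$, and the morphisms of shape $d$ in $C$ are the elements of $\Comp(\hat d,C)/G_d$. We show that $G_d$ acts faithfully on the cells of top dimension, so that it is detected by the coloured slice. If all these groups are trivial, the induction continues. If one of them is not, we use it to build a colimit which products do not preserve.

\begin{remark}
Ara\'ujo observes that his argument works for any presentation which has a suitable theory of normal forms. We prove the converse in Proposition~\ref{normal}: if $\Comp^A_{n+1}$ is a presheaf category, then every presentation of $A$ has such a theory.
\end{remark}

Let $\sd_n$ be the operad for $n$-sesquicategories. The first assertion below is the theorem of \cite{Ara,FM}, and the second says that it is optimal. The third confirms what is expected in \cite{Ara} for the semistrict monad $T^{ss}_n$.

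\begin{theorem}\label{sesqui}
\begin{enumerate}
\item The $(n+1)$-computads for $\sd_n$ form a presheaf category.
\item If $\Comp^A_{n+1}$ is a presheaf category, then every map of operads $\sd_n\to A$ is injective. In particular, no proper quotient of $\sd_n$ has this property.
\item Let $A$ be obtained from $\sd_n$ by freely adjoining operations and by identifying parallel $n$-operations of equal arity. Then $\Comp^A_n$ is a presheaf category. If $A$ is contractible and $2\le n<\omega$, then $\Comp^A_{n+1}$ is not.
\end{enumerate}
\end{theorem}

Batanin \cite[Conjecture 3.1]{Bat02} conjectured the following. Suppose a contractible $n$-operad has a system of compositions, and its slices below dimension $n$ are strongly regular. Then every weak $n$-category is equivalent to one of its algebras. In the formulation of Griffiths \cite{Gri}, the same conclusion should follow whenever the computads form a presheaf category. Both statements fail for $n=3$, where we take equivalence to mean triequivalence.

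\begin{theorem}\label{counter}
For $3\le n\le\omega$ there is a contractible $n$-globular operad $\Ord_n$ such that:
\begin{enumerate}
\item its slices below dimension $n$ are strongly regular, and its $n$-computads form a presheaf category;
\item in each of its algebras, the braiding of $2$-morphisms is a symmetry.
\end{enumerate}
In particular, there is a tricategory which is not triequivalent to any $\Ord_3$-algebra.
\end{theorem}

\subsection{Related work}

The most general earlier result is due to Batanin \cite{Bat02}. It says that $\Comp_{k+1}^A$ is a presheaf category if $P_0(A),\dots,P_k(A)$ are strongly regular, and it comes with a converse for normalised slices. Corollary~\ref{slices} gives versions of both statements with the weaker condition of $\Sigma$-freeness. Example~\ref{semi} shows that even this condition on $P_j(A)$ is not necessary, which is the reason for introducing colours. The positive assertions of Theorem~\ref{sesqui} also follow from Batanin's theorem together with Lemma~\ref{order}. Our proofs do not use his theorem. Griffiths \cite{Gri} computes slices from presentations, and has announced presheaf results for her operads with weak interchange and with weak units \cite{GriTalk}. Computads for weak $\omega$-categories are treated in \cite{DFMRV}.

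Closest to our method is the work of Henry \cite{Hen}. For classes of computads for \emph{strict} $\omega$-categories, he shows that the only obstruction in the inductive step is the existence of automorphisms of polyplexes, which are our pairs $(\hat d,\tilde d)$. He leaves the extension to other operads for future work. Proposition~\ref{quotient} supplies it, and our condition (R2) is the analogue of his condition (C). The idea of letting loops of relations act on $\hat d$ is suggested in the remarks of \cite[Section 5]{Ara}. Quotients of representable functors by groups are studied in \cite{GH}.

The equivalence of \textit{1.} and \textit{3.} in Theorem~\ref{main} can also be deduced from the gluing theorem of Carboni and Johnstone \cite{CJ}. Our counting argument for \textit{2.} generalises those of \cite{MZ,Che} for strict $3$-categories. The operad $\Ord_n$ is modelled on Batanin's desymmetrisation of symmetric operads \cite{Bat08}. An unwanted symmetry of the braiding was found by Cheng and Makkai \cite{CM} in a different setting, that of Penon's definition of weak $n$-category.

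\subsection{Future work}

We do not decide whether every weak $n$-category is equivalent to a $T_n^{ss}$-algebra. Theorem~\ref{counter} does not bear on that statement, but it shows that a proof must use more than contractibility and the presheaf property. It would be interesting to find a condition on the graphs of terms in Proposition~\ref{quotient} which does suffice.

\section{Background}

An \textbf{$n$-globular operad} is a monad on $\gSet_n$ with a cartesian monad map to the strict $n$-category monad. We use the following explicit description, see \cite{Bat98} and \cite[Chapter 8]{Lei}. There is an $n$-globular set $A$ of \textbf{operations}. Each $\theta\in A_k$ has an \textbf{arity}, a $k$-pasting diagram, whose underlying globular set we denote by $\pi_\theta$. The monad is
$$T_A(Z)_k=\coprod_{\theta\in A_k}\gSet_n(\pi_\theta,Z).$$
A map $\ell:\pi_\theta\to Z$ is a \textbf{labelling}. Its restrictions to $\pi_{s\theta}$ and $\pi_{t\theta}$ are denoted $\ell|_s$ and $\ell|_t$. We need three facts.
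\begin{itemize}
\item[(A1)] There is a unit $1_k\in A_k$, whose arity is the $k$-globe. For $\theta\in A_k$ and $\phi:\pi_\theta\to A$ there is a composite $\theta\circ\phi\in A_k$, and $\pi_{\theta\circ\phi}=\colim_x\pi_{\phi(x)}$, where $x$ runs over the category of cells of $\pi_\theta$. We write $\ell|_x$ for the restriction of a labelling of $\pi_{\theta\circ\phi}$ to $\pi_{\phi(x)}$.
\item[(A2)] For $\theta\in A_k$, the globular set $\pi_\theta$ is finite and has no cells above dimension $k$.
\item[(A3)] If $k\ge1$, the graph formed by the $(k-1)$-cells and $k$-cells of $\pi_\theta$ is a disjoint union of directed paths, possibly of length zero. The image of $\pi_{s\theta}$ consists of the initial vertices of these paths and all cells of dimension less than $k-1$.
\end{itemize}
An \textbf{$A$-algebra} is a globular set $Z$ with an element $\theta(\ell)\in Z_k$ for each $\theta\in A_k$ and $\ell:\pi_\theta\to Z$. This element has source $(s\theta)(\ell|_s)$ and target $(t\theta)(\ell|_t)$, and the axioms are
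$$1_k(z)=z,\qquad(\theta\circ\phi)(\ell)=\theta\big(x\mapsto\phi(x)(\ell|_x)\big).$$
Elements of an algebra are called \textbf{morphisms}.

The operad $A$ is \textbf{contractible} if two conditions hold. First, for each pasting diagram of positive dimension, each parallel pair of operations whose arity is its boundary is the source and target of some operation with that diagram as arity. Second, if $n$ is finite, parallel $n$-operations of equal arity are equal. Choosing operations by the first condition gives a system of compositions in the sense of \cite{Bat98}.

\begin{notation}
We write $A_{\le k}$ for the truncation of $A$. For an $A_{\le k-1}$-algebra $Y$, we write $\Par(Y)$ for the set of parallel pairs of $(k-1)$-morphisms. Any two $0$-morphisms are parallel. For $k=0$ there is just one $Y$, and $\Par(Y)$ is a point.

Given $k\le n$ and a function $\partial:X\to\Par(Y)$, we denote by $Y[X]$ the $A_{\le k}$-algebra with the following universal property. A map $Y[X]\to Z$ is a map $Y\to Z_{\le k-1}$ together with a function $X\to Z_k$ compatible with sources and targets.
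\end{notation}

\begin{definition}
For $k\le n+1$, a \textbf{$k$-computad} $C$ is a $(k-1)$-computad together with a set $C_k$ of \textbf{$k$-cells} and a function $\partial:C_k\to\Par(C^*_{\le k-1})$. If $k\le n$, we put $C^*_{\le k}=C^*_{\le k-1}[C_k]$. A map of computads is a family of functions on cells which commutes with $\partial$. An $\omega$-computad is a compatible sequence of $k$-computads.
\end{definition}

This is Batanin's definition \cite{Bat98b}. It agrees with the one used in \cite{Ara}, because truncation of algebras preserves free algebras and colimits. We regard a $k$-computad as a computad with no higher cells, and write $\Comp$ for the category of all computads. The inclusion $\Comp_k\hookrightarrow\Comp$ is left adjoint to truncation. The algebra $C^*$ is the free algebra on $C_{\le n}$.

The terminal computad $\one$ has $\one_k=\Par(\one^*_{\le k-1})$, and its cells are called \textbf{cell shapes}. We write $\sigma:C\to\one$ for the unique map, and call the image of anything under $\sigma$ its \textbf{shape}.

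We will use two known results. The first is proved in \cite[Section 5]{Ara} for finite $k$, and passes to $k=\omega$ levelwise. For the second, see \cite[Theorem 5.26]{Kel} or \cite{DFMRV}.

\begin{lemma}\label{colimits}
The category $\Comp_k$ is cocomplete. The functors $C\mapsto C_j$, for $j\le k$, preserve colimits and jointly reflect isomorphisms.
\end{lemma}

\begin{lemma}\label{recognition}
Let $\mathcal C$ be a small full subcategory of a cocomplete, locally small category $\mathcal E$. Suppose the functors $\mathcal E(c,-)$, for $c\in\mathcal C$, preserve colimits and jointly reflect isomorphisms. Then the nerve functor from $\mathcal E$ to presheaves on $\mathcal C$ is an equivalence.
\end{lemma}

\section{Terms and slices}

Fix a finite $k\le n$, an $A_{\le k-1}$-algebra $Y$ and a function $\partial:X\to\Par(Y)$. We describe $Y[X]$ explicitly and use this to define the slices.

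\begin{definition}
\textbf{Terms}, and their boundaries in $\Par(Y)$, are defined inductively.
\begin{enumerate}
\item Each $x\in X$ is a term, with boundary $\partial x$.
\item Let $\theta\in A_k$. Let $\ell$ be a labelling of $\pi_\theta$ which assigns terms to the $k$-cells and morphisms of $Y$ to the other cells, compatibly with sources and targets. Then $\theta\langle\ell\rangle$ is a term, with source $(s\theta)(\ell|_s)$ and target $(t\theta)(\ell|_t)$.
\end{enumerate}
\end{definition}

A term is thus a finite tree. Its \textbf{leaves} are the occurrences of elements of $X$. If $\psi$ is an operation of dimension less than $k$, we let $\psi\langle\ell\rangle$ mean the morphism $\psi(\ell)$ of $Y$.

\begin{definition}
An \textbf{expansion} replaces a subterm according to one of the rules
$$\mathrm{(U)}\quad u\rightsquigarrow1_k\langle u\rangle,\qquad\qquad\mathrm{(M)}\quad(\theta\circ\phi)\langle\ell\rangle\rightsquigarrow\theta\big\langle x\mapsto\phi(x)\langle\ell|_x\rangle\big\rangle.$$
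It is specified by a position in the tree, a rule and, for \textup{(M)}, the pair $(\theta,\phi)$. We write $[u]$ for the class of $u$ under the equivalence relation generated by expansions.
\end{definition}

Both rules preserve boundaries, since $Y$ is an algebra, so they can indeed be applied to any subterm. They also give a bijection on leaves which preserves labels.

\begin{lemma}\label{terms}
The $(k-1)$-truncation of $Y[X]$ is $Y$, and its $k$-morphisms are the equivalence classes of terms.
\end{lemma}

\begin{proof}
The equivalence relation is a congruence and preserves boundaries. We can therefore let $\theta\in A_k$ act on classes by applying $\theta\langle-\rangle$ to representatives. The two rules are the algebra axioms in dimension $k$. Given a map $Y\to Z_{\le k-1}$ and a compatible function $X\to Z_k$, we evaluate terms in $Z$ recursively. This respects expansions because $Z$ is an algebra, and it is the only possible extension.
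\end{proof}

\begin{definition}
A term is \textbf{linear} if each element of $X$ labels exactly one of its leaves. A $k$-morphism is linear if the terms representing it are.

The coloured symmetric operad $P_k(A;Y)$ has $\Par(Y)$ as its set of colours. An operation with a finite set of inputs $X\to\Par(Y)$ and output $c$ is a linear morphism $w\in Y[X]_k$ with boundary $c$. Composition is substitution.
\end{definition}

So $P_k(A;Y)$ is $\Sigma$-free when no linear $w\in Y[X]_k$ is fixed by a nontrivial permutation of $X$ over $\Par(Y)$.

\begin{definition}
Let $\top$ be the terminal $A_{\le k-1}$-algebra. The \textbf{slice} and the \textbf{coloured slice} of $A$ in dimension $k$ are
$$P_k(A):=P_k(A;\top),\qquad S_k(A):=P_k(A;\one^*_{\le k-1}).$$
\end{definition}

Every term is a relabelling of a linear one, and expansions commute with relabelling. Hence the monad associated to $P_k(A)$ is $X\mapsto\top[X]_k$, and $P_k(A)$ is the slice of \cite{Bat02}.

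\begin{lemma}\label{transfer}
If there is a map $Y\to Y'$ and $P_k(A;Y')$ is $\Sigma$-free, then so is $P_k(A;Y)$.
\end{lemma}

\begin{proof}
The induced map $Y[X]\to Y'[X]$ preserves linear morphisms and commutes with permutations of $X$.
\end{proof}

\section{Symmetries of diagrams}

A \textbf{$k$-term over $C$} is a term for $Y=C^*_{\le k-1}$ and $X=C_k$. Maps of computads act on terms by acting on all labels.

\begin{notation}
Let $u$ be a cell, a morphism, a term or a labelling over $\one$. We write $L_u(C)$ for the set of its \textbf{lifts} to $C$, meaning the objects of the same kind over $C$ which have shape $u$. This defines a functor $L_u:\Comp\to\Set$. For a labelling $\ell$ and a term $\theta\langle\ell\rangle$ we have
\begin{equation}\label{limit}
L_\ell=\lim_xL_{\ell(x)},\qquad L_{\theta\langle\ell\rangle}=L_\ell.
\end{equation}
\end{notation}

For $d\in\one^*_j$, the category of elements of $L_d$ is $\Comp(d)$. It has an initial object exactly when $L_d$ is representable. The representing computad then maps to its own $j$-truncation, so it is a $j$-computad.

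\begin{definition}
The operad $A$ is \textbf{rigid in dimension $j$} if the following hold.
\begin{itemize}
\item[\textup{(R1)}] For each $d\in\one^*_j$, the functor $L_d$ is representable.
\item[\textup{(R2)}] For each $\theta\in A_j$ and $\ell:\pi_\theta\to\one^*$, the evaluation map $L_\ell\to L_{\theta(\ell)}$ is an isomorphism.
\end{itemize}
\end{definition}

\begin{lemma}\label{cells}
Let $k\le n+1$ and suppose \textup{(R1)} holds below dimension $k$. For each cell shape $c\in\one_k$, the functor $L_c$ is represented by a $k$-computad $\hat c$ with exactly one $k$-cell.
\end{lemma}

\begin{proof}
View $\partial c$ as a labelling of the boundary of the $k$-globe. By \eqref{limit}, the functor $L_{\partial c}$ is represented by a finite colimit of $(k-1)$-computads. Attach one $k$-cell to this colimit along the universal labelling. A map from the result to $C$ is a cell $x\in C_k$ whose boundary has shape $\partial c$. This says that $x$ has shape $c$, because cells of $\one$ are determined by their boundaries.
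\end{proof}

For the rest of this section we fix a finite $k\le n$ and \textbf{assume that $A$ is rigid in all dimensions below $k$}. All terms are $k$-terms.

\begin{lemma}\label{universal}
For each term $u$ over $\one$, the functor $L_u$ is represented by a $k$-computad $\hat u$, and the universal lift $\tilde u$ is linear.
\end{lemma}

\begin{proof}
We use induction on $u$. If $u$ is a cell, this is Lemma~\ref{cells}. If $u=\theta\langle\ell\rangle$, each $L_{\ell(x)}$ is representable, by induction when $x$ is a $k$-cell and by (R1) otherwise. By \eqref{limit}, the colimit $\hat u$ of the representing objects represents $L_u$. Only the $k$-cells $x$ of $\pi_\theta$ contribute $k$-cells to this colimit. By Lemma~\ref{colimits}, the set $\hat u_k$ is the disjoint union of their contributions, so $\tilde u$ is linear.
\end{proof}

Whether an expansion $e$ applies to a term depends only on its tree of operations. So $e$ applies to a term over $C$ if and only if it applies to its shape $u$, and we get a natural transformation $e:L_u\to L_{e(u)}$.

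\begin{lemma}\label{expansion}
The map $e:L_u\to L_{e(u)}$ is an isomorphism.
\end{lemma}

\begin{proof}
Suppose first that $e$ is applied at the root. The case (U) is clear, since a labelling of the $k$-globe is determined by its top label. For (M), write $u=(\theta\circ\phi)\langle\ell\rangle$. By (A1), a lift of $\ell$ is a compatible family of lifts of the $\ell|_x$. So $e$ is the map
$$\lim_{x}L_{\ell|_x}\longrightarrow\lim_{x}L_{\phi(x)\langle\ell|_x\rangle},$$
where $x$ runs over the cells of $\pi_\theta$. The component at $x$ is an isomorphism, by \eqref{limit} if $x$ is a $k$-cell and by (R2) otherwise.

If $e$ is applied elsewhere, then $u=\theta\langle\ell\rangle$ and $e$ acts inside a single label $\ell(x)$. By induction it gives an isomorphism on lifts of that label. This isomorphism commutes with source and target, so it induces an isomorphism of the limits \eqref{limit}.
\end{proof}

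The next lemma is the one place in this section where we use the geometry of pasting diagrams.

\begin{lemma}\label{determined}
Suppose two lifts of a term $u$ to $C$ have the same label at each leaf and, if $k\ge1$, the same source. Then they are equal.
\end{lemma}

\begin{proof}
We use induction on $u$, the case of a cell being trivial. Let $u=\theta\langle\ell\rangle$, with lifts $\theta\langle\ell_1\rangle$ and $\theta\langle\ell_2\rangle$. If $k=0$, then $\pi_\theta$ is a point and the inductive hypothesis applies directly.

If $k\ge1$, equality of sources says that $(s\theta)(\ell_1|_s)=(s\theta)(\ell_2|_s)$. By (R2) in dimension $k-1$, we get $\ell_1|_s=\ell_2|_s$. By (A3), it remains to compare $\ell_1$ and $\ell_2$ along each path
$$y_0\xrightarrow{x_1}y_1\xrightarrow{x_2}\cdots\xrightarrow{x_r}y_r,$$
and we know that they agree at $y_0$. Suppose they agree at $y_{i-1}$. Then $\ell_1(x_i)$ and $\ell_2(x_i)$ are lifts of $\ell(x_i)$ with the same leaves and the same source, so they are equal by induction on $u$. Taking targets, we see that $\ell_1$ and $\ell_2$ agree at $y_i$.
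\end{proof}

\begin{definition}
Given $d\in\one^*_k$, choose a term $u$ with $[u]=d$, and put $\hat d:=\hat u$ and $\tilde d:=[\tilde u]$. The \textbf{symmetry group} $G_d$ is the group of automorphisms of $\hat d$ which fix $\tilde d$.
\end{definition}

By Lemma~\ref{expansion}, the pair $(\hat d,\tilde d)$ does not depend on $u$, up to isomorphism.

\begin{proposition}\label{quotient}
The map $f\mapsto f(\tilde d)$ induces a natural bijection
$$\Comp(\hat d,C)/G_d\cong L_d(C).$$
Moreover, $G_d$ acts faithfully on the finite set $\hat d_k$.
\end{proposition}

\begin{proof}
Let $\Gamma$ be the graph whose vertices are the terms representing $d$ and whose edges are the expansions. It is connected by Lemma~\ref{terms}. The terms over $C$ which represent morphisms of shape $d$ form the set $\coprod_{v\in\Gamma}L_v(C)$. Each expansion of such a term lies over an edge of $\Gamma$. By Lemma~\ref{terms} again,
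$$L_d(C)=\colim_{v\in\Gamma}L_v(C).$$
By Lemma~\ref{expansion}, every arrow in this diagram is a natural isomorphism. The colimit is therefore the set of orbits of $\pi_1(\Gamma,u)$ on $L_u(C)=\Comp(\hat d,C)$. By the Yoneda lemma, this action is precomposition with the elements of a subgroup $G\subset\Aut(\hat d)$. Taking $C=\hat d$, we see that an endomorphism of $\hat d$ fixes $\tilde d$ exactly when it lies in the orbit of the identity. So $G=G_d$.

Now suppose $g\in G_d$ fixes every $k$-cell. The terms $g(\tilde u)$ and $\tilde u$ are lifts of $u$ with the same leaves. They both represent $\tilde d$, so they have the same source. By Lemma~\ref{determined} they are equal, and hence $g=\id$.
\end{proof}

\begin{proposition}\label{step}
The operad $S_k(A)$ is $\Sigma$-free if and only if $G_d$ is trivial for every $d\in\one^*_k$. In that case $A$ is rigid in dimension $k$.
\end{proposition}

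\begin{proof}
For a set $X$ over $\one_k$, let $B_X$ be the computad obtained by attaching the elements of $X$ to $\one_{\le k-1}$. The operations of $S_k(A)$ with inputs $X$ are the linear $k$-morphisms of $B_X^*$.

Suppose $g\in G_d$ is nontrivial and put $X=\hat d_k$. By Proposition~\ref{quotient}, $g$ restricts to a nontrivial permutation $\gamma$ of $X$ over $\one_k$. Let $q:\hat d\to B_X$ be the identity on $k$-cells and $\sigma$ on the others. Then $\gamma q=qg$, so $\gamma$ fixes $q(\tilde d)$. This morphism is linear by Lemma~\ref{universal}, so $S_k(A)$ is not $\Sigma$-free.

Conversely, suppose that all $G_d$ are trivial and that $\gamma$ fixes a linear morphism $w$ of $B_X^*$. Let $d$ be the shape of $w$. There is a unique $f:\hat d\to B_X$ with $f(\tilde d)=w$, so $\gamma f=f$. Since $w$ is linear, $f$ is surjective on $k$-cells. Hence $\gamma=\id$.

Finally, if all $G_d$ are trivial, then $L_u\to L_{[u]}$ is an isomorphism for every term $u$, and (R1) follows. For (R2), take $\theta\in A_k$ and $\ell:\pi_\theta\to\one^*$. Choose terms representing the labels of the $k$-cells, obtaining a labelling $\ell'$ and a term $\theta\langle\ell'\rangle$. In
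$$L_{\theta\langle\ell'\rangle}=L_{\ell'}\longrightarrow L_\ell\longrightarrow L_{\theta(\ell)}$$
the composite is an isomorphism, and so is the first map, by \eqref{limit}. Hence the second map is an isomorphism.
\end{proof}

\section{When $\Comp$ is a presheaf category}

We first show that a single nontrivial symmetry destroys cartesian closure.

\begin{proposition}\label{notclosed}
Let $j\le k\le n$ and suppose $A$ is rigid below dimension $j$. If $G_d$ is nontrivial for some $d\in\one^*_j$, then $\Comp_{k+1}$ is not cartesian closed.
\end{proposition}

\begin{proof}
We may assume that $\Comp_{k+1}$ has binary products. Truncation preserves them, being a right adjoint. Checking the universal property in $\Comp_{j+1}$ shows that the $(j+1)$-cells of $D\times D'$ are the triples $(y,y',p)$, where $y\in D_{j+1}$, $y'\in D'_{j+1}$, and $p$ is a parallel pair of $j$-morphisms of $(D\times D')^*$ projecting to $\partial y$ and $\partial y'$.

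Write $G=G_d$, a finite group. Let $C$ be obtained from $\hat d$ by attaching one $(j+1)$-cell $\tilde d\to\tilde d$. Then $G$ acts on $C$, and we let $q:C\to Q$ be the colimit of this action. By Lemma~\ref{colimits}, $Q$ also has exactly one $(j+1)$-cell.

Let $D$ be $C$ or $Q$, and let $r:\hat d\to D$ be the evident map. Let $W$ be the set of $j$-morphisms of $(D\times C)^*$ which project to $r(\tilde d)$ and $\tilde d$. These all have shape $d$, so Proposition~\ref{quotient} gives
$$W\cong(rG\times G)/G\cong rG,$$
where $rG=\{rg:g\in G\}$. If $j\ge1$, the functors $L_{s(d)}$ and $L_{t(d)}$ are representable, so the source and target of an element of $W$ are determined by their projections. Thus any two elements of $W$ are parallel, and $D\times C$ has exactly $|rG|^2$ cells of dimension $j+1$.

For $D=C$ this number is $|G|^2$, and for $D=Q$ it is $1$, since $qg=q$. By Lemma~\ref{colimits}, the colimit of the action of $G$ on the first factor of $C\times C$ has at least $|G|^2/|G|>1$ cells of dimension $j+1$. It is therefore not isomorphic to $Q\times C$. So $-\times C$ does not preserve colimits and has no right adjoint.
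\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Assume \textit{4.} By Proposition~\ref{step} and induction, $A$ is rigid in every dimension $j\le k$. This gives \textit{3.}

Assume \textit{3.} By Lemma~\ref{cells}, each cell shape $c\in\one_j$ with $j\le k+1$ gives a $j$-computad $\hat c$ such that
$$\Comp(\hat c,C)=\{x\in C_j:\sigma(x)=c\}.$$
Taking the fibre over $c$ preserves colimits of sets over $\one_j$. So by Lemma~\ref{colimits} these functors preserve colimits and jointly reflect isomorphisms. By Lemma~\ref{recognition}, $\Comp_{k+1}$ is the category of presheaves on the full subcategory spanned by the $\hat c$. This gives \textit{1.}, which implies \textit{2.}

Finally, suppose \textit{4.} fails and let $j$ be least such that $S_j(A)$ is not $\Sigma$-free. By Proposition~\ref{step}, $A$ is rigid below dimension $j$ and some $d\in\one^*_j$ has a nontrivial symmetry group. By Proposition~\ref{notclosed}, \textit{2.} fails.
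\end{proof}

\begin{remark}
Property (A3) was used only in Lemma~\ref{determined}, to relate $G_d$ to the coloured slice. Without it $G_d$ is still finite, because $\hat d$ is a finite computad. So conditions \textit{1.}, \textit{2.} and \textit{3.} remain equivalent for every monad of the form $T_A$ which satisfies (A1) and (A2).

They are not equivalent for all finitary monads. Take $n=0$ and let $T(X)$ be the set of locally constant functions from Cantor space to $X$, with multiplication given by the diagonal. The functor $T$ preserves finite limits but not infinite products. The category $\Comp_1^T$ is the Artin gluing of $T\times T$, so it is a topos, but by \cite[Section 4]{CJ} it is not a presheaf category.
\end{remark}

We now turn to normal forms. Let $\GG$ be a set of generators for $A$. A \textbf{$\GG$-tree} over $C$ is either a cell of dimension at most $n$, or a generator $\theta$ together with a $\GG$-tree for each maximal cell of $\pi_\theta$. In the second case the values of these trees must extend to a labelling $\ell:\pi_\theta\to C^*$, and the \textbf{value} of the whole tree is $\theta(\ell)$. Every morphism of $C^*$ is the value of some tree. The three conditions below are what \cite[Section 5]{Ara} requires of a theory of normal forms.

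\begin{proposition}\label{normal}
Suppose $\Comp^A_{n+1}$ is a presheaf category. For any $\GG$, there are sets $N(C)$ of $\GG$-trees such that:
\begin{enumerate}
\item each morphism of $C^*$ is the value of exactly one tree in $N(C)$;
\item $N(C)$ is closed under subtrees;
\item given $f:C\to D$, a tree $\tau$ lies in $N(C)$ if and only if $f(\tau)$ lies in $N(D)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Well-order the generators and the cell shapes. Write trees over $\one$ as words in prefix notation, and order them by length and then lexicographically. This is a well-order, and replacing a subtree by a smaller one with the same value gives a smaller tree with the same value. Let $N(\one)$ consist of the least tree with each value. It is closed under subtrees. Let $N(C)$ consist of the trees whose shape lies in $N(\one)$. Then \textit{2.} and \textit{3.} hold.

For \textit{1.}, it suffices to show that if a tree $\tau$ over $\one$ has value $d$, then evaluation is a bijection from the lifts of $\tau$ to $L_d(C)$. By Theorem~\ref{main} and Proposition~\ref{step}, $A$ is rigid in all dimensions and all symmetry groups are trivial. So the claim holds for a single cell, by Proposition~\ref{quotient}. The inductive step is (R2), since a labelling is determined by its values on the maximal cells.
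\end{proof}

\section{Slices, orderings and $n$-sesquicategories}

We begin by comparing Theorem~\ref{main} with Batanin's criterion.

\begin{corollary}\label{slices}
If $P_j(A)$ is $\Sigma$-free for all $j\le k$, then $\Comp^A_{k+1}$ is a presheaf category. The converse holds if, for each $j<k$, there is exactly one $j$-operation $\theta$ for which $\pi_\theta$ is a point.
\end{corollary}

\begin{proof}
For the first claim, apply Lemma~\ref{transfer} to the map $\one^*_{\le j-1}\to\top$. Under the extra hypothesis, the free algebra on a point is terminal below dimension $k$. So there is also a map $\top\to\one^*_{\le j-1}$ for each $j\le k$, and Lemma~\ref{transfer} applies again.
\end{proof}

\begin{definition}
An \textbf{ordering} of $A$ in dimension $k$ assigns to each $\theta\in A_k$ a linear order $<_\theta$ on the $k$-cells of $\pi_\theta$, in such a way that $<_{\theta\circ\phi}$ is the lexicographic order on
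$$(\pi_{\theta\circ\phi})_k=\coprod_{x\in(\pi_\theta)_k}(\pi_{\phi(x)})_k.$$
\end{definition}

A symmetric operad is \textbf{strongly regular} if it is freely generated by a non-symmetric operad. Such an operad is $\Sigma$-free.

\begin{lemma}\label{order}
If $A$ has an ordering in dimension $k$, then $P_k(A)$ is strongly regular.
\end{lemma}

\begin{proof}
Order the leaves of each term lexicographically. Expansions preserve this order, so each operation of $P_k(A)$ determines a linear order on its inputs. This is compatible with permutations and with substitution. The operations with inputs $\{1,\dots,m\}$ which determine the standard order form a non-symmetric operad, and every operation is a permutation of one of these in exactly one way.
\end{proof}

Every operad has orderings in dimensions $0$ and $1$, since a $0$-pasting diagram is a point and a $1$-pasting diagram is a path. So $S_0(A)$ and $S_1(A)$ are always $\Sigma$-free.

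The converse in Corollary~\ref{slices} fails in general. The following example is an operadic relative of Henry's non-unital polygraphs \cite{Hen}.

\begin{example}\label{semi}
Let $A$ be the $2$-globular operad for $2$-categories without identity $1$-morphisms. It has one operation for each pasting diagram containing a $1$-cell, together with the unit in dimension $0$.

The slice $P_2(A)$ is not $\Sigma$-free. In $\top[\{a,b\}]$, write $1$ for the identity $2$-morphism, $*$ for horizontal composition and a dot for vertical composition. Since $1*1=1$, the interchange law gives
$$(1*a*1)\cdot(1*b*1)=(1*a*1*1)\cdot(1*1*b*1)=1*a*b*1,$$
$$(1*b*1)\cdot(1*a*1)=(1*1*b*1)\cdot(1*a*1*1)=1*a*b*1.$$

On the other hand, $S_2(A)$ is $\Sigma$-free. The $1$-morphisms of $\one^*$ are the positive integers. Let $X$ be a finite set of $2$-cells $x:p_x\to q_x$. Let $E$ be the set of formal expressions in variables $z_1,z_2,\dots$ and function symbols $x^1,\dots,x^{q_x}$ of arity $p_x$, for $x\in X$. The functions $E^p\to E^q$ are the $2$-morphisms of an $A$-algebra, in which we interpret $x$ as $(x^1,\dots,x^{q_x})$.

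A linear morphism $w:p\to q$ is a vertical composite of whiskered cells. Each cell has at least one output, and this contains all of its inputs as subexpressions. So for each $x\in X$ some symbol $x^i$ occurs in the tuple $w(z_1,\dots,z_p)$. A permutation of $X$ which fixes $w$ fixes this tuple, and hence fixes every $x$. By Theorem~\ref{main}, $\Comp_3^A$ is a presheaf category.
\end{example}

Orderings are classified by an operad.

\begin{definition}
For finite $k\le n$, the $n$-globular operad $O^k$ has the following operations of arity a given $j$-pasting diagram $\pi$.
\begin{enumerate}
\item If $j<k$, there is exactly one.
\item If $j=k$, there is one for each linear order on the $k$-cells of $\pi$.
\item If $j>k$, there is one for each parallel pair of $(j-1)$-operations whose arity is the boundary of $\pi$. This pair is its source and target.
\end{enumerate}
Composition in dimension $k$ is given by lexicographic orders. In the other dimensions it is determined by arities, sources and targets.
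\end{definition}

The operad axioms hold in dimension $k$ because forming lexicographic orders is associative and unital. They hold in higher dimensions by induction.

\begin{lemma}\label{classify}
Orderings of $A$ in dimension $k$ correspond to maps of operads $A\to O^k$. If $k<n$, then $O^k$ is contractible.
\end{lemma}

\begin{proof}
A map $A\to O^k$ is unique below dimension $k$, is an ordering in dimension $k$, and extends uniquely to higher dimensions. Every finite set has a linear order, which gives the first condition for contractibility. If $k<n<\omega$, then $n$-operations are determined by their arity, source and target, which gives the second.
\end{proof}

\begin{proposition}\label{contractible}
If $2\le n<\omega$ and $A$ is a contractible $n$-globular operad, then $\Comp^A_{n+1}$ is not cartesian closed.
\end{proposition}

\begin{proof}
The morphisms of dimensions $n-2$, $n-1$ and $n$ in any $A$-algebra form a bicategory. Indeed, contractibility provides $(n-1)$-operations for identities and composition, with source and target $1_{n-2}$. It then provides $n$-operations for identities, vertical and horizontal composition, the associator, the unitors and their inverses. Each axiom equates two parallel $n$-operations of equal arity, so it holds.

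Let $e$ be the identity on some $(n-2)$-morphism of $\one^*$, and let $a,b$ have boundary $(e,e)$. Endomorphisms of an identity in a bicategory commute, by the Eckmann--Hilton argument. So the vertical composite of $a$ and $b$ in $\one^*_{\le n-1}[\{a,b\}]$ is a linear morphism fixed by the transposition. Thus $S_n(A)$ is not $\Sigma$-free, and Theorem~\ref{main} applies.
\end{proof}

We recall from \cite{AraSimple} that a $k$-operation of $\sd_n$ is a diagram $X_k\to\cdots\to X_1$ of finite linearly ordered sets and arbitrary functions. Its source and target are given by truncation. Its arity is the level tree obtained by remembering only the orders on $X_1$ and on the fibres. The set $X_k$ is the set of $k$-cells of the arity, and in a composite it is ordered lexicographically. Thus $\sd_n$ has an ordering in every dimension, and an operation is determined by its arity, its source and the order on its top cells. The operad is generated by identities, compositions and whiskerings.

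\begin{proof}[Proof of Theorem~\ref{sesqui}]
Point \textit{1.} follows from Lemma~\ref{order} and Corollary~\ref{slices}.

For \textit{2.}, suppose $f:\sd_n\to A$ is not injective. Choose $\theta\ne\theta'$ of least dimension $k$ with $f(\theta)=f(\theta')$. They have the same arity $\pi$, and by minimality the same source. So $<_\theta$ and $<_{\theta'}$ are different orders on $X=\pi_k$.

Through $f$, every $A$-algebra is a sesquicategory. Let $e$ be the $(k-1)$-fold identity on a $0$-morphism of $\one^*$, give each element of $X$ the boundary $(e,e)$, and consider $\one^*_{\le k-1}[X]$. The endomorphisms of $e$ form a monoid, on which whiskering by iterated identities acts trivially. Let $\ell$ label each $k$-cell of $\pi$ by itself and the other cells by iterated identities. Writing $\theta$ in terms of the generators shows that $\theta(\ell)$ is the product of the elements of $X$ in the order $<_\theta$. The same holds for $\theta'$. Since $\theta(\ell)=\theta'(\ell)$, this linear morphism is fixed by the nontrivial permutation which carries one order to the other. So $S_k(A)$ is not $\Sigma$-free, and by Theorem~\ref{main} $\Comp_{n+1}^A$ is not a presheaf category.

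For \textit{3.}, let $k<n$. The ordering of $\sd_n$ gives a map $\sd_n\to O^k$. Since $O^k$ is contractible, this map extends over any freely adjoined operation, and it respects any identification of parallel $n$-operations of equal arity. After any sequence of such steps, possibly transfinite, we obtain a map $A\to O^k$. So $A$ has an ordering in every dimension $k<n$, and $\Comp^A_n$ is a presheaf category by Lemma~\ref{order} and Corollary~\ref{slices}. The last claim is Proposition~\ref{contractible}.
\end{proof}

\section{A counterexample to Batanin's conjecture}

An ordering prevents two cells from being exchanged. It does not prevent one of them from making a full turn around the other, and we now use this to force the double braiding to be trivial.

\begin{definition}
For $3\le n\le\omega$, let $\Ord_n$ be the product of the $n$-globular operads $O^k$ for $2\le k<n$. An operation of $\Ord_n$ is thus a family of operations of equal arity, one from each factor.
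\end{definition}

By Lemma~\ref{classify}, $\Ord_n$ is contractible and has an ordering in every dimension below $n$. The orderings of $\sd_n$ give a map $\sd_n\to\Ord_n$, so its algebras are $n$-sesquicategories. The $2$-operations of $\Ord_n$ are pasting diagrams with a linear order on their $2$-cells. For an arity without $3$-cells, there is exactly one $3$-operation between any two $2$-operations of that arity. By uniqueness, all these $3$-operations are invertible.

Let $V$ and $H$ be the pasting diagrams consisting of two $2$-cells, composable vertically and horizontally respectively. Each carries two $2$-operations. We denote by $V^+$ and $H^+$ those in which the upper, respectively left, cell comes first, and by $V^-$ and $H^-$ the others. Then $V^+$ is the vertical composition of the underlying sesquicategory, which we write with a dot, in diagrammatic order. For horizontally composable $a:f\Rightarrow f'$ and $b:g\Rightarrow g'$, comparing orders gives
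\begin{align}
H^+(a,b)&=V^+(a*g,\,f'*b)=V^-(f*b,\,a*g'),\label{plus}\\
H^-(a,b)&=V^-(a*g,\,f'*b)=V^+(f*b,\,a*g').\label{minus}
\end{align}

\begin{definition}
The \textbf{interchanger} $\chi$ is the $3$-operation from $H^+$ to $H^-$ with no $3$-cells in its arity. If $x$ is an object of an $\Ord_n$-algebra and $a,b:\id_x\Rightarrow\id_x$, their \textbf{braiding} is $\chi(a,b):a\cdot b\to b\cdot a$.
\end{definition}

\begin{lemma}\label{symmetric}
For $a,b:\id_x\Rightarrow\id_x$ we have $\chi(b,a)=\chi(a,b)^{-1}$.
\end{lemma}

\begin{proof}
Let $\kappa$ be the $3$-operation from $V^+$ to $V^-$ with no $3$-cells in its arity. For horizontally composable $a$ and $b$, the expressions $\kappa(a*g,f'*b)$ and $\kappa(f*b,a*g')$ define $3$-operations of arity $H$. By \eqref{plus} and \eqref{minus}, the first goes from $H^+$ to $H^-$ and the second from $H^-$ to $H^+$. By uniqueness,
$$\kappa(a*g,\,f'*b)=\chi(a,b),\qquad\kappa(f*b,\,a*g')=\chi(a,b)^{-1}.$$
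When $f,f',g,g'$ all equal $\id_x$, the whiskerings are trivial. So $\kappa(a,b)=\chi(a,b)$ and $\kappa(b,a)=\chi(a,b)^{-1}$ for all $a,b:\id_x\Rightarrow\id_x$. Exchanging $a$ and $b$ in the first equation gives $\chi(b,a)=\kappa(b,a)=\chi(a,b)^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{counter}]
Point \textit{1.} follows from Lemma~\ref{order} and Corollary~\ref{slices}. Point \textit{2.} is Lemma~\ref{symmetric}.

Now let $n=3$. The sesquicategory structure and the interchanger $\chi$ make each $\Ord_3$-algebra a Gray category. Indeed, each remaining axiom equates two parallel $3$-operations of equal arity, and so holds by contractibility. This is the tricategory underlying the algebra.

For each object $x$ of a tricategory, the category $\End(\id_x)$ is braided monoidal, and a triequivalence induces braided monoidal equivalences between these categories. In a Gray category the braiding is the interchanger. Moreover, every braided monoidal category arises in this way, up to equivalence, from a tricategory with one object and one $1$-morphism. For these standard facts see \cite[Section 8]{GPS} and \cite{CG}.

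Take the tricategory associated to the category of braids, in which the double braiding of two strands is not the identity. By Lemma~\ref{symmetric}, every category $\End(\id_x)$ in an $\Ord_3$-algebra is symmetric. So no $\Ord_3$-algebra is triequivalent to this tricategory.
\end{proof}

\begin{remark}
By the coherence theorem of \cite{GPS}, this tricategory can be replaced by a Gray category, which is a weak $3$-category in Batanin's sense. The proof uses only one property of triequivalence, namely that it preserves the symmetry of the braiding. For $n>3$ we have proved the same identity for the braiding, but we have not fixed a notion of equivalence of weak $n$-categories, and so we claim the refutation itself only for $n=3$.
\end{remark}

\begin{thebibliography}{99}\small

\bibitem{AraSimple} M. Ara\'ujo, \emph{Simple string diagrams and $n$-sesquicategories}, arXiv:2202.09293.

\bibitem{Ara} M. Ara\'ujo, \emph{Computads and string diagrams for $n$-sesquicategories}, arXiv:2210.07704.

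\bibitem{Bat98} M. Batanin, \emph{Monoidal globular categories as a natural environment for the theory of weak $n$-categories}, Adv. Math. 136 (1998), 39--103.

\bibitem{Bat98b} M. Batanin, \emph{Computads for finitary monads on globular sets}, Contemp. Math. 230 (1998), 37--57.

\bibitem{Bat02} M. Batanin, \emph{Computads and slices of operads}, arXiv:math/0209035.

\bibitem{Bat08} M. Batanin, \emph{The Eckmann--Hilton argument and higher operads}, Adv. Math. 217 (2008), 334--385.

\bibitem{CJ} A. Carboni and P. Johnstone, \emph{Connected limits, familial representability and Artin glueing}, Math. Structures Comput. Sci. 5 (1995), 441--459. Corrigenda, ibid. 14 (2004), 185--187.

\bibitem{Che} E. Cheng, \emph{A direct proof that the category of $3$-computads is not cartesian closed}, arXiv:1209.0414.

\bibitem{CG} E. Cheng and N. Gurski, \emph{The periodic table of $n$-categories for low dimensions II: degenerate tricategories}, arXiv:0706.2307.

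\bibitem{CM} E. Cheng and M. Makkai, \emph{A note on the Penon definition of $n$-category}, Cah. Topol. G\'eom. Diff\'er. Cat\'eg. 50 (2009), 83--101.

\bibitem{DFMRV} C. Dean, E. Finster, I. Markakis, D. Reutter and J. Vicary, \emph{Computads for weak $\omega$-categories as an inductive type}, Adv. Math. 450 (2024), 109739.

\bibitem{FM} S. Forest and S. Mimram, \emph{Free precategories as presheaf categories}, arXiv:2211.16099.

\bibitem{GH} R. Garner and T. Hirschowitz, \emph{Shapely monads and analytic functors}, arXiv:1512.05980.

\bibitem{GPS} R. Gordon, A. J. Power and R. Street, \emph{Coherence for tricategories}, Mem. Amer. Math. Soc. 117 (1995), no. 558.

\bibitem{Gri} R. Griffiths, \emph{Higher categories and slices of globular operads}, arXiv:2305.15229.

\bibitem{GriTalk} R. Griffiths, \emph{Slices of higher categories}, talk at CT2023, Louvain-la-Neuve.

\bibitem{Hen} S. Henry, \emph{Non-unital polygraphs form a presheaf category}, arXiv:1711.00744.

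\bibitem{Kel} G. M. Kelly, \emph{Basic concepts of enriched category theory}, Cambridge University Press, 1982.

\bibitem{Lei} T. Leinster, \emph{Higher operads, higher categories}, Cambridge University Press, 2004.

\bibitem{MZ} M. Makkai and M. Zawadowski, \emph{The category of $3$-computads is not cartesian closed}, J. Pure Appl. Algebra 212 (2008), 2543--2546.

\end{thebibliography}

\end{document}
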